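\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\bX{\mathbf X}
\def\bY{\mathbf Y}

\title{Homogeneous arithmetic Kakeya by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pohoata and Zakharov showed that every sum-difference inequality of Katz--Tao type implies a stronger, homogeneous inequality with the same constant. They used this to bound a higher dimensional version of the arithmetic Kakeya problem.

We give a short proof of their theorem which uses only basic properties of entropy. It consists of taking many independent copies of a pair of random variables and conditioning on one weighted sum of the copies. We also include a short derivation of the higher dimensional bound.
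\end{abstract}

\maketitle

\section{Introduction}

The Kakeya conjecture predicts that a subset of $\R^n$ containing a unit segment in each direction has dimension $n$. Bourgain \cite{Bourgain} and Katz and Tao \cite{KT1, KT2} obtained lower bounds for this dimension by comparing the sizes of different linear projections of a finite subset of $\Z^2$. Such comparisons can be restated in terms of Shannon entropy \cite{Ruzsa, GR}, and we only use this form. Throughout, random variables take finitely many values.

Given a finite set $R \subset \Q$ with $|R| \ge 2$, write $\beta(R)$ for the least $\beta$ such that all integer random variables $X, Y$ satisfy
\begin{equation}\label{eq:ak}
H(Y) \le \beta \max_{r \in R} H(X+rY).
\end{equation}
We have $1 \le \beta(R) \le 2$: for the lower bound take $X=0$, and for the upper bound note that any two of the variables $X+rY$ determine $Y$. The arithmetic Kakeya conjecture says that $\inf_R \beta(R) = 1$, and Katz and Tao \cite{KT2} proved that this infimum is at most $1.675\ldots$.

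Motivated by work of Oberlin \cite{Oberlin} on the Kakeya problem for disks, Pohoata and Zakharov \cite{PZ} considered the \emph{homogeneous} inequality
\begin{equation}\label{eq:hom}
H(Y) + (\beta-1) H(X|Y) \le \beta \max_{r \in R} H(X+rY).
\end{equation}
Write $\beta_h(R)$ for the least $\beta$ such that all integer random variables $X,Y$ satisfy (\ref{eq:hom}). The main theorem of \cite{PZ} is that the additional term costs nothing.

\begin{theorem}[Pohoata--Zakharov]\label{thm:hom}
For every finite $R \subset \Q$ with $|R| \ge 2$ we have $\beta_h(R) = \beta(R)$.
\end{theorem}

This result has since been used by Shin \cite{Shin} to obtain lower bounds on sum-difference exponents from Gaussian examples. The only earlier proof we know is the original one. It passes from random variables to sets, moves these sets into $\F_p^2$ by a Freiman embedding, and intersects them with a product of random arithmetic progressions. The intersection is controlled by a sumset estimate, whose proof uses Fourier analysis and the prime number theorem.

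The purpose of this note is to give a proof which needs none of these tools. With $h = H(X|Y)$, inequality (\ref{eq:hom}) reads
\begin{equation}\label{eq:shift}
H(Y) - h \le \beta \max_{r \in R} \big( H(X+rY) - h \big).
\end{equation}
So, as in \cite{PZ}, the task is to lower all entropies in (\ref{eq:ak}) by $h$. We take vectors $\bX, \bY$ of $n$ independent copies and condition on the two numbers $a \cdot \bX$ and $a \cdot \bY$, where the integer vector $a$ has random entries of size at most about $2^{nh}$. These numbers carry at most about $2nh$ bits, of which about $nh$ remain unknown even when $\bY$ is known. Hence $\bY$ loses at most about $nh$ bits. On the other hand, they determine $a \cdot (\bX + r\bY)$, so each $\bX + r\bY$ loses at least about $nh$ bits.

The closest precedent for this step that we know is due to Zong \cite[Lemma 2]{Zong}. To construct examples for one particular sum-difference exponent, Zong applies a common random linear form modulo a prime to zero-sum triples of vectors, and then fixes two of its values. The estimate we need for the random form (Lemma \ref{lem:hash}) is a version of a standard fact about universal hashing \cite{CW}, familiar from Slepian--Wolf coding \cite{SW, Csiszar} and privacy amplification \cite{BBCM}. Subtracting a conditional entropy from the terms of an inequality is also the theme of Chan's balancing theorem \cite{Chan} and of the Ahlswede--K\"orner lemma (see \cite{MMRV}). Our contribution is the observation that this kind of hashing proves Theorem \ref{thm:hom} in a few lines.

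Theorem \ref{thm:hom} was designed for the following problem. For a finite set $R$ which affinely spans $\Q^d$, write $\beta(R)$ for the least $\beta$ such that all integer random variables $X, Y_1, \ldots, Y_d$ satisfy
\begin{equation}\label{eq:gen}
H(Y_1, \ldots, Y_d) \le \beta \max_{r \in R} H(X + r_1Y_1 + \ldots + r_dY_d).
\end{equation}
For completeness we also prove the second theorem of \cite{PZ}, which we state in a rearranged form.

\begin{theorem}[Pohoata--Zakharov]\label{thm:gen}
For every finite $R \subset \Q$ with $|R| \ge 2$ and every $d \ge 2$ we have
\[
\beta(R^d) \le \frac{d}{1 - \left(1 - 1/\beta(R)\right)^d}.
\]
\end{theorem}

Here we follow the iteration of \cite{Oberlin, PZ}, except that a greedy ordering of the variables replaces the averaging over permutations and the use of Shearer's inequality.

Section \ref{sec:prelim} fixes notation and explains why our inequalities may be conditioned. Section \ref{sec:hash} contains the hashing lemma. Theorem \ref{thm:hom} is proved in Section \ref{sec:proof} and Theorem \ref{thm:gen} in Section \ref{sec:gen}.

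\section{Preliminaries}\label{sec:prelim}

\subsection{Shannon entropy}
Logarithms are to base $2$. If $p(x|y) = \Pr(X = x \mid Y = y)$, then
\[
H(X|Y) = \E\left[ -\log p(X|Y) \right] = H(X,Y) - H(Y).
\]
We use three further facts. Entropy is additive over independent variables. A variable with at most $m$ values has entropy at most $\log m$. Finally, $H(X|Z) \le H(X|f(Z)) \le H(X)$ for any function $f$.

\subsection{Vectors and conditioning}
The next lemma is an instance of the usual tensor power trick. We need it with $c = 0$ for Theorem \ref{thm:hom} and with $c = \beta - 1$ for Theorem \ref{thm:gen}.

\begin{lemma}\label{lem:cond}
Let $R \subset \Q$ be finite and let $\beta, c \ge 0$. Suppose that
\[
H(Y) + cH(X|Y) \le \beta \max_{r \in R} H(X+rY)
\]
for all integer random variables $X,Y$. Then for all random vectors $X, Y$ in $\Q^n$ and every random variable $Z$,
\[
H(Y|Z) + cH(X|Y,Z) \le \beta \max_{r \in R} H(X+rY|Z).
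\]
\end{lemma}

\begin{proof}
Suppose first that $Z$ is constant. By avoiding finitely many hyperplanes, choose $b \in \Q^n$ such that $x \mapsto b \cdot x$ is injective on the supports of $X$, $Y$ and all $X + rY$. After rescaling $b$, the variables $b \cdot X$ and $b \cdot Y$ are integers. Replacing $(X,Y)$ by this pair changes none of the entropies involved, so the hypothesis applies.

For general $Z$, let $N$ be large. For each value $z$ take $\lfloor N \Pr(Z=z) \rfloor$ samples from the law of $(X,Y)$ given $Z = z$, with all samples independent, and concatenate them into a pair of long vectors $(X^*, Y^*)$. By additivity, the quantities $H(Y^*)$, $H(X^*|Y^*)$ and $H(X^*+rY^*)$ differ by $O(1)$ from $NH(Y|Z)$, $NH(X|Y,Z)$ and $NH(X+rY|Z)$ respectively. Apply the first case to $(X^*,Y^*)$, divide by $N$ and let $N \to \infty$.
\end{proof}

\section{Weighted sums of independent copies}\label{sec:hash}

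In this section and the next, $\bX$ and $\bY$ denote the vectors of first and second coordinates of $n$ independent copies of a pair $(X,Y)$. Implied constants depend only on the law of $(X,Y)$.

\begin{lemma}\label{lem:hash}
Let $X$ be an integer random variable and $Y$ any random variable. Put $h = H(X|Y)$ and $q = \lceil 2^{nh} \rceil$. Then some $a \in \{1, \ldots, q\}^n$ satisfies
\[
H(a \cdot \bX | \bY) \ge nh - O(\sqrt n).
\]
\end{lemma}

\begin{proof}
Choose $a$ uniformly at random. If $x \ne x'$, then $a \cdot x = a \cdot x'$ has probability at most $1/q \le 2^{-nh}$, as one sees by fixing all coordinates of $a$ except one in which $x$ and $x'$ differ. Let $p(x|y)$ be the conditional law of $\bX$ given $\bY$, and put
\[
p_a(x|y) = \sum_{x' :\ a \cdot x' = a \cdot x} p(x'|y).
\]
Then $H(a \cdot \bX|\bY) = \E[-\log p_a(\bX|\bY)]$ for each $a$. Separating the term $x' = x$ gives $\E_a\, p_a(x|y) \le p(x|y) + 2^{-nh}$. So, by Jensen's inequality, with $S = -\log p(\bX|\bY)$,
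\[
\E_a H(a \cdot \bX|\bY) \ge \E\left[ -\log\left( 2^{-S} + 2^{-nh} \right) \right] \ge nh - 1 - \E|S - nh|.
\]
The variable $S$ is a sum of $n$ independent copies of a bounded variable with mean $h$. Therefore $\E|S - nh| \le \sqrt{\operatorname{Var} S} = O(\sqrt n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:hom}}\label{sec:proof}

Taking $X = 0$ in (\ref{eq:hom}) shows that $\beta_h(R) \ge 1$. Dropping the second term of (\ref{eq:hom}) then gives $\beta(R) \le \beta_h(R)$.

For the converse, fix integer random variables $X,Y$ and put $h = H(X|Y)$. We must prove (\ref{eq:shift}) with $\beta = \beta(R)$. Take $a$ from Lemma \ref{lem:hash} and set
\[
U = a \cdot \bX, \qquad V = a \cdot \bY.
\]
Both are integers of absolute value $O(n2^{nh})$, so
\[
H(U,V) \le 2nh + o(n), \qquad\text{while}\qquad H(U|\bY) \ge nh - o(n).
\]
Since $V$ is a function of $\bY$, the chain rule gives
\begin{equation}\label{eq:lower}
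H(\bY|U,V) = H(\bY) + H(U|\bY) - H(U,V) \ge n\big(H(Y) - h\big) - o(n).
\end{equation}
For $r \in R$, the number $U + rV = a \cdot (\bX + r\bY)$ is a function of $(U,V)$ and also a function of $\bX + r\bY$. Its entropy is at least $H(U+rV|\bY) = H(U|\bY)$. Hence
\begin{equation}\label{eq:upper}
\begin{split}
H(\bX + r\bY|U,V) &\le H(\bX + r\bY|U+rV) \\
&= H(\bX + r\bY) - H(U+rV) \\
&\le n\big(H(X+rY) - h\big) + o(n).
\end{split}
\end{equation}
By (\ref{eq:ak}) and Lemma \ref{lem:cond} with $c = 0$,
\[
H(\bY|U,V) \le \beta(R) \max_{r \in R} H(\bX + r\bY|U,V).
\]
Insert (\ref{eq:lower}) and (\ref{eq:upper}), divide by $n$ and let $n \to \infty$. The result is (\ref{eq:shift}). \qed

\begin{remark}
Pohoata and Zakharov ask which other inequalities can be made homogeneous. The argument above applies to (\ref{eq:gen}) for every finite $R$ which affinely spans $\Q^d$. Put $Y = (Y_1, \ldots, Y_d)$ and $h = H(X|Y)$, and let $V = (a \cdot \bY_1, \ldots, a \cdot \bY_d)$. Now $H(U,V) \le (d+1)nh + o(n)$, so (\ref{eq:lower}) holds with $dh$ in place of $h$. The proofs of (\ref{eq:upper}) and Lemma \ref{lem:cond} are unchanged when $rY$ is read as $r \cdot Y$. We obtain
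\[
H(Y) + (\beta(R) - d) H(X|Y) \le \beta(R) \max_{r \in R} H(X + r \cdot Y).
\]
\end{remark}

\section{The higher dimensional bound}\label{sec:gen}

Theorem \ref{thm:gen} is the case of equal factors in the following statement, which is also from \cite{PZ}.

\begin{prop}\label{prop:product}
Let $R_1, \ldots, R_d \subset \Q$ be finite sets with at least two elements each, and put $t_i = 1 - 1/\beta(R_i)$. Then
\[
\beta(R_1 \times \ldots \times R_d) \le \frac{d}{1 - t_1 \cdots t_d}.
\]
\end{prop}

\begin{proof}
Fix integer random variables $X, Y_1, \ldots, Y_d$. Relabel the pairs $(Y_i, R_i)$ greedily, so that each $Y_i$ has the largest entropy given $Y_1, \ldots, Y_{i-1}$ among $Y_i, \ldots, Y_d$. The numbers $e_i = H(Y_i|Y_1, \ldots, Y_{i-1})$ have sum $H(Y_1, \ldots, Y_d)$, and they are non-increasing because
\[
e_i \ge H(Y_{i+1}|Y_1, \ldots, Y_{i-1}) \ge e_{i+1}.
\]

For $0 \le i \le d$ let $M_i$ be the maximum of
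\[
H(X + r_{i+1}Y_{i+1} + \ldots + r_dY_d \mid Y_1, \ldots, Y_i)
\]
over all $r_{i+1} \in R_{i+1}, \ldots, r_d \in R_d$, and let $X_i = X + r_{i+1}Y_{i+1} + \ldots + r_dY_d$ attain it. For $i \ge 1$, Theorem \ref{thm:hom} and Lemma \ref{lem:cond} allow us to apply (\ref{eq:hom}) for the set $R_i$ to the pair $(X_i, Y_i)$, conditionally on $Y_1, \ldots, Y_{i-1}$. After division by $\beta(R_i)$ this gives
\[
(1-t_i) e_i + t_i M_i \le M_{i-1}.
\]
Chaining these inequalities and using $M_d \ge 0$, we get
\[
M_0 \ge \sum_{i=1}^d w_i e_i, \qquad\text{where } w_i = t_1 \cdots t_{i-1}(1-t_i).
\]
The weights $w_i$ have sum $1 - t_1 \cdots t_d$. They are non-increasing as well, since $0 \le t_i \le 1/2$ implies $t_i(1-t_{i+1}) \le 1-t_i$. Thus $\sum_{i,j} (w_i - w_j)(e_i - e_j) \ge 0$, and expanding this sum yields
\[
M_0 \ge \frac1d \Big( \sum_{i=1}^d w_i \Big) \Big( \sum_{i=1}^d e_i \Big) = \frac{1 - t_1 \cdots t_d}{d}\, H(Y_1, \ldots, Y_d).
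\]
As $M_0$ is the maximum appearing in (\ref{eq:gen}), the proposition follows.
\end{proof}

\end{document}
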